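# Tight Bounds for the Parity Game Strategy Improvement Algorithm with Few Priorities

Claude

*Autonomous unpublished manuscript*

## Abstract

*We determine how the worst case of the discrete strategy improvement algorithm of Vöge and Jurdziński depends on the number of priorities. The algorithm begins by breaking ties between nodes of equal priority. First, for all $2\le d\le m$ we construct games with $m$ edges and $d$ priorities on which it needs $2^{\Omega(m/\log(2m/d))}$ iterations, however the ties are broken. Second, we prove that this is optimal: after breaking ties at random, with high probability every improvement policy stops within $2^{\mathcal O(m/\log(2m/d))}$ iterations. We also show that unfavourable tie-breaking leads to $2^{\Omega(m)}$ iterations on games with a single priority.*

## 1. Introduction

In a parity game, two players move a token through a directed graph whose nodes carry priorities, and the highest priority seen infinitely often decides the winner. In applications to automata and to the modal $\mu$-calculus, the number of priorities is usually tiny compared to the graph. Games with a fixed number of priorities are solved in polynomial time by the classical algorithms. General games can be solved in quasi-polynomial time [3], and recent preprints give polynomial bounds; see [5].

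For the strategy improvement algorithm of Vöge and Jurdziński [13] with its standard, locally optimizing policy, Friedmann [10] found games with $\mathcal O(n^2)$ edges that require $13\cdot2^n-9$ iterations. He later reduced the size to $\mathcal O(n)$ [11]. Canavoi, Grädel and Rabinovich [4] studied the graph complexity of his games, and Fearnley and Savani [9] showed that predicting the algorithm is PSPACE-complete. Exponential bounds are also known for other variants of strategy improvement [6, 7] and for Markov decision processes [8], including deterministic ones [14].

The parity games in these works use more and more priorities as they grow. They therefore say little about games with few priorities. On such games the algorithm has an additional freedom, since it refines the priorities to a total *relevance order* that it may choose at will. One could hope that a good choice, or a random one, makes it fast.

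We settle this question up to the constant in the exponent. Consider games with $m$ edges and $d$ priorities, and the policy and initial strategy of [10].

- For the worst relevance order, the worst case is $2^{\Theta(m)}$ already for $d=1$ (Theorem 8). So the bound of [11] needs no alternation of priorities at all.
- For the best relevance order, the worst case is $2^{\Theta(m/\log(2m/d))}$ for all $2\le d\le m$ (Theorems 7 and 13). In particular, there are games with priorities 0 and 1 on which *every* relevance order leads to $2^{\Omega(m/\log m)}$ iterations. A random order attains the upper bound, for all policies and all initial strategies.
- For $d=1$, some relevance order gives a polynomial bound (Proposition 14).

These results concern the valuations of Vöge and Jurdziński. Variants that only count the occurrences of each priority [2, 12] are polynomial for fixed $d$, so the two kinds of valuation are far apart in the worst case.

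The idea of a binary counter made of simple cycles, whose closing is postponed by a deceleration lane, is Friedmann's [10, 11]. Circuits were first simulated inside this algorithm in [9]. Our lane works with path lengths instead of priorities. Our games use the sorting networks of Ajtai, Komlós and Szemerédi [1] to read off the relevance order and to wire the counter accordingly.

Sections 2 and 3 fix the notation and recall the algorithm. Section 4 analyses the counter, and Section 5 builds games in which a counter emerges under every relevance order. Section 6 contains the matching upper bound.

## 2. Parity Games

A *parity game* $G=(V,V_0,V_1,E,\Omega)$ consists of a finite directed graph $(V,E)$, a partition of $V$ into the nodes $V_0$ of player 0 and $V_1$ of player 1, and a priority function $\Omega:V\to\mathbb N$. Every node has a successor, and there are no self-cycles. The owner of the current node picks the next one. Player 0 wins a play iff the highest priority occurring infinitely often is even.

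A node is *even* or *odd* according to its priority. The *size* of $G$ is $|E|$. A *strategy* selects one successor at each node of its player. A game of size $m$ has at most $m$ nodes and at most $2^m$ pairs of strategies. Logarithms are binary.

A *relevance order* is a total order $<$ on $V$ such that $\Omega(u)<\Omega(v)$ implies $u<v$. Choosing one amounts to making $\Omega$ injective, as is assumed in [10].

## 3. Strategy Improvement

Fix a relevance order. The *reward order* $\prec$ lists the odd nodes by decreasing relevance and then the even nodes by increasing relevance. For sets of nodes, $M\prec M'$ holds iff the most relevant node of $M\triangle M'$ is an even node of $M'$ or an odd node of $M$.

Under a pair of strategies, the play from $v$ ends in a cycle. The most relevant node $\kappa$ of that cycle is the *cycle node* of $v$, and the *path* of $v$ is the play up to its first visit to $\kappa$. The *valuation* of $v$ is $(\kappa,M,\ell)$, where $M$ is the set of nodes on the path that are more relevant than $\kappa$, and $\ell$ is the number of its edges. Valuations are ordered lexicographically by $\prec$. In the last component, longer is better if $\kappa$ is odd and shorter is better if $\kappa$ is even. "Better" always refers to player 0.

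For a strategy $\sigma$ of player 0, let $\Xi_\sigma(v)$ be the worst valuation of $v$ over all strategies of player 1.

**Theorem 1.** [13]

1. *Player 1 has a strategy that attains $\Xi_\sigma$ at all nodes and always moves to a successor with the worst $\Xi_\sigma$-value.*
2. *If $\Xi_\sigma(\sigma(v))\preceq\Xi_\sigma(\sigma'(v))$ for all $v\in V_0$, then $\Xi_\sigma(v)\preceq\Xi_{\sigma'}(v)$ for all $v\in V$.*

We refer to the second part as *monotonicity*. The strategy $\sigma$ is *improvable* if some $v\in V_0$ has a successor that is better than $\sigma(v)$. While this is so, an *improvement policy* replaces $\sigma$ by some $\sigma'$ as in Theorem 1(2). Every iteration except possibly the last has to change the valuation.

The *locally optimizing policy* selects a best successor at every node of player 0. It will not matter which one is taken if there are several. The standard initial strategy $\iota_G$ selects the successor of greatest reward.

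We write $\Xi_t$ for the valuation at time $t$ of a run and omit $t$ when it is clear. A node *points to* the successor selected by the current strategy, or by a fixed response as in Theorem 1(1).

## 4. Critical Graphs

In this section and the next we use the locally optimizing policy.

### 4.1. Costs

We work with *heavy* nodes, which are odd, and *light* nodes, which are less relevant than all heavy nodes and may have either parity. A node is *safe* if its cycle node is light. Safe nodes are better than unsafe ones, and they stay safe by monotonicity.

Number the heavy nodes $0,1,2,\dots$ by increasing relevance. For the node $o$ with number $i$, put $|o|=2^i$ and $[o]=i\cdot2^{|V|}$. For light nodes put $|v|=0$. The *cost* of an unsafe node $v$ with valuation $(\kappa,M,\ell)$ is
$$C(v)=[\kappa]+\sum_{o\in M}|o|,$$
and safe nodes have cost $-\infty$. Cheaper nodes are better, and costs never increase. We write $\Xi(v)+j$ for $(\kappa,M,\ell+j)$.

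If an unsafe light node $v$ points to $u$, then $\Xi(v)=\Xi(u)+1$. If an unsafe heavy node $o$ points to $u$, then
$$C(o)=\begin{cases}|o|+C(u)&\text{if }C(u)<[o],\\ C(u)&\text{otherwise.}\end{cases}\tag{1}$$
Moreover, the policy and monotonicity give
$$C_{t+1}(v)\le|v|+C_t(u)\qquad\text{for all }v\in V_0\text{ and }(v,u)\in E.\tag{2}$$

### 4.2. Counters

An *$n$-bit counter* with parameter $D\ge1$ is a part of a game that has the form shown in Figure 1. Here $\pi\in\{0,1\}$, $1\le i\le n$, and
$$\theta_j=(n+j)(D+3),\qquad K=\theta_{n+1}+1.$$
The heavy nodes of the game are the $v_i$, the $w_i$, and the members of three disjoint sets $Q,R_0,R_1$. The least relevant members $q,r_0,r_1$ of these sets are required to satisfy
$$q<r_0<r_1<v_1<w_1<\dots<v_n<w_n.$$

| Node | Player | Successors |
|---|---|---|
| $p^\pi_0$ | 0 | all of $R_\pi$ |
| $p^\pi_j$, $1\le j\le5K+2D+6$ | 1 | $p^\pi_{j-1}$ |
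| $a$ | 0 | $p^0_{4K},\ p^1_{4K}$ |
| $b_0$ | 1 | $a$ |
| $b_j$, $1\le j\le K$ | 0 | $b_{j-1},\ p^0_{4j},\ p^1_{4j}$ |
| $c_j$, $1\le j\le K$ | 1 | $b_j$, and $c_{j-2}$ if $j\ge3$ |
| $e$ | 0 | $h,\ g^0,\ g^1,\ c_\theta,\ c_{\theta+1}$ |
| $g^\pi$ | 1 | $p^\pi_2$ |
| $h$ | 1 | $e$, and $y_{i+1}$ if $h=h_i$ |
| $x_{i,j}$, $1\le j\le D+1$ | 0 | $x_{i,j-1},\ p^0_{5K+4+2j},\ p^1_{5K+4+2j}$ |
| $y_i$ | 0 | $x_{i,D+1}$, $\Rightarrow w_i$ |
| $y_{n+1}$ | 0 | all of $Q$ |
| $s_1$ | 0 | $\Rightarrow v_1$, one or more gates |
| $s_0$ | 0 | $\Rightarrow v_i$ for all $i\ge2$, one or more gates |
| $v_i$ | 0 | loop, $\Rightarrow h_i$ |
| $w_i$ | 0 | loop, $\Rightarrow y_{i+1}$ |
| $o\in R_\pi$ | 0 | loop, $\Rightarrow s_\pi$ |
| $o\in Q$ | 0 | loop, $\Rightarrow s_0$ |

**Figure 1. A Counter**

The figure is to be read as follows.

- Four nodes $e,h,g^0,g^1$ form a *timed cycle* with *timeout* $\theta$. It is *closed* if $e$ points to $h$, and *open* otherwise. *Bit* $i$ is a timed cycle with timeout $\theta_i$. Its nodes $e,h$ are called $e_i,h_i$, and $x_{i,0}=h_i$.
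- There are any number of further timed cycles with timeout $\theta_{n+1}$, called *gates*. An edge to a gate leads to its node $e$.
- The *loop* of a heavy node $o$ is a light node whose only successor is $o$.
- The entry $\Rightarrow u$ denotes a *wire* to $u$. This is a path with light inner nodes, where the inner nodes of player 0 may have further edges to gates. The wires leaving $Q\cup R_0\cup R_1$ have a single inner node, which belongs to player 1.
- The routes $y_i\Rightarrow w_i\Rightarrow y_{i+1}$ and $p_0^\pi\to r_\pi\Rightarrow s_\pi\Rightarrow v_i\Rightarrow h_i$ have at most $D$ edges.
- Nodes of player 1 other than loops may have *side edges* that leave the counter.

The nodes $a,b_j,c_j$ form the deceleration lane. The nodes $p_j^\pi$ and all nodes $g^\pi$ form *side* $\pi$. The two sides take turns in being the cheaper one, and each change resets the lane. The nodes $x_{i,j}$ hide a newly closed bit from the lower bits until those have been opened.

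Let $0\le\alpha<2^n$ have binary digits $\alpha_n\dots\alpha_1$. Put $\pi=\alpha_1$ and $\bar\pi=1-\pi$. Let $\mu$ be the position of the lowest 0 and $\nu$ that of the lowest 1, where these exist. Define
$$Y_i=\sum_{j\ge i,\ \alpha_j=0}|w_j|,\qquad L(0)=[r_0],\qquad L(\alpha)=|r_\pi|+|v_\nu|+Y_{\nu+1}\quad(\alpha>0).$$
Each $|o|$ exceeds the sum of the weights of all less relevant heavy nodes. For $\alpha<2^n-1$ this gives
$$L(\alpha+1)=|r_{\bar\pi}|+|v_\mu|+Y_{\mu+1}<|w_\mu|+Y_{\mu+1}=Y_1<L(\alpha)\le[r_0],\tag{3}$$
$$|v_i|+Y_{i+1}>L(\alpha)\qquad\text{if }\alpha_i=1\text{ and }i>\nu.\tag{4}$$

A point in time is an *$\alpha$-start* if the following hold.

- **(S1)** The nodes $a,b_1,\dots,b_K$ point to side $\pi$, and no $x_{i,j}$ points to side $\bar\pi$.
- **(S2)** If $\alpha_i=1$, then bit $i$ is closed and $C(h_i)<L(\alpha)$. In all other timed cycles, $e$ points to $g^\pi$.
- **(S3)** $C(p_0^\pi)\le L(\alpha)$ and $C(y_{n+1})=0$.
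- **(S4)** The side edges that start on wires lead to safe nodes from the next step on. All other side edges do so already.

In the next two lemmas, time 0 is an $\alpha$-start. We put $\Lambda=C(p_0^\pi)$, and $t_1$ is the first time at which $C(p_0^{\bar\pi})\le\Lambda$, or $\infty$ if there is none.

**Lemma 2.** *The following hold at every time $t\le\min(t_1,\theta_{n+1})$.*

1. *No node of the counter is safe, and none of its player 0 nodes points to side $\bar\pi$.*
2. *The node $b_j$ points to $b_{j-1}$ iff $j\le t$, and the strategy is improvable.*
3. *A timed cycle that is open at time 0 and has timeout $\theta\ge t$ is open.*
4. *If $t=\theta_i+3$, and at time $t-1$ bit $i$ is open and $C(y_{i+1})<\Lambda$, then bit $i$ is closed.*
5. *If bit $i$ is open at a time $s\ge0$ with $s<t\le s+D+1$, then $x_{i,D+1}$ points to side $\pi$.*

*Proof.* We use induction on $t$.

(1) The only simple cycles of the counter without heavy nodes are the pairs $e,h$. While all gates are open, player 1 can avoid them and stay in the counter, so no node is safe. The edges of player 0 into the two sides come in pairs, and before $t_1$ the one into side $\pi$ is strictly better.

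(2) Say that $v$ has *height* $j$ if $\Xi(v)=\Xi(p_0^\pi)+j$, and height at most $j$ if $\Xi(v)\preceq\Xi(p_0^\pi)+j$. At time $t$, the node $b_l$ has height $4K+2+l$ for $l\le t$ and $4l+1$ for $l>t$. Hence $b_{j-1}$ is better than $p^\pi_{4j}$ for $j\le t+1$ and worse for $j>t+1$.

(3) The height of $c_j$ is the minimum of $\mathrm{height}(b_l)+1+(j-l)/2$ over all $1\le l\le j$ of the same parity as $j$. It is attained at the least such $l>t$, if there is one. Let $t<\theta$ and $\{j,j'\}=\{\theta,\theta+1\}$, where $j$ has the parity of $t$. The heights of $c_j$ and $c_{j'}$ are
$$4(t+2)+2+\tfrac{j-t-2}2\qquad\text{and}\qquad4(t+1)+2+\tfrac{j'-t-1}2 .$$
The first is at least 10 and exceeds the second by at least 3. The height of $g^\pi$ is 3. Inductively, $e$ points to $g^\pi$ if $t=0$ and to $c_{j'}$ otherwise, and $h$ is at most 2 higher than that node. So if $t<t_1$, then $e$ moves to $c_j$.

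(4) The heights of $g^\pi$, $c_{\theta_i}$ and $c_{\theta_i+1}$ are the same at times $t-2$ and $t-1$. So at time $t-1$ the node $e_i$ points to a highest one of them. The node $h_i$ points to $e_i$ and is therefore higher by 2.

(5) At time $s$ the height of $h_i$ is at most $5K+5$. By induction on $j$, that of $x_{i,j}$ is at most $5K+5+2j$. Whenever $x_{i,j}$ obeys this bound, $x_{i,j+1}$ prefers side $\pi$ to it. The bound also holds whenever $x_{i,j}$ points to side $\pi$. So, within the range of the lemma, $x_{i,j}$ points to side $\pi$ at times $s+1,\dots,s+j$. □

**Lemma 3.** *If $\alpha<2^n-1$, then $t_1\le\theta_{n+1}$, and $t_1+1$ is an $(\alpha+1)$-start.*

*Proof.* Let $t_0\le\infty$ be the first time at which bit $\mu$ is closed. We consider the times
$$t\le t^*:=\min(t_1,\ t_0+D,\ \theta_{\mu+1}).$$
By Lemma 2, all gates and all bits $i\ne\mu$ with $\alpha_i=0$ are open. The lane and the nodes $e$ of open cycles have cost $\Lambda$. By (S3), $\Lambda\le L(\alpha)\le[r_0]$.

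*Lower estimates.* The inner nodes of a wire to $u$ cost at least $\min(\Lambda,C(u))$. By (1), a heavy node $o>r_0$ whose wire leads to $u$ costs at least $\min(\Lambda,|o|+C(u))$.

If $\alpha_i=0$, then $C(x_{i,D+1})\ge\Lambda$. For an open bit this follows from $C(h_i)\ge C(e_i)$. For $i=\mu$ and $t\ge t_0$ it follows from Lemma 2(5) with $s=t_0-1$. For all $i$ we have $C(h_i)\ge C(y_{i+1})$. Downward induction on $i$ now yields
$$C(y_i)\ge\min(\Lambda,Y_i).\tag{5}$$
So $C(v_i)\ge\min(\Lambda,|v_i|+Y_{i+1})$. Moreover $C(v_i)\ge\Lambda$ if bit $i$ is open, and by (4) also if $\alpha_i=1$ and $i>\nu$. This leaves $v_\nu$, which is wired to $s_\pi$, and $v_\mu$, which is wired to $s_{\bar\pi}$.

It follows that $C(s_\pi)\ge\min(\Lambda,L(\alpha)-|r_\pi|)$. Applying (1) to the node to which $p_0^\pi$ points gives $\Lambda\ge\min(|r_\pi|+\Lambda,L(\alpha))$. Hence
$$\Lambda=L(\alpha).$$
Next, $[o]>\Lambda$ for all $o\in R_{\bar\pi}$. So $C(s_{\bar\pi})\ge\Lambda$ implies $C(p_0^{\bar\pi})>\Lambda$, and we obtain:

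(∗) If $t^*=t_1$, then $t_1\ge t_0$, and at time $t_1$ the pointers lead from $s_{\bar\pi}$ along the wires through $v_\mu$ to $h_\mu$.

*Upper estimates.* A closed bit with $C(h_i)<\Lambda$ stays closed up to $t^*$, since before $t_1$ all other successors of $e_i$ cost at least $\Lambda$. This applies to all $i$ with $\alpha_i=1$. In a closed bit, $h_i$ points to $y_{i+1}$, because it is not safe.

From time 1 on, player 1 uses no side edge. Apply (2) along $y_i\Rightarrow w_i\Rightarrow y_{i+1}$ if $\alpha_i=0$, and along $y_i,x_{i,D+1},\dots,x_{i,0}$ if $\alpha_i=1$. This gives $C(y_i)\le Y_i$ for all $i$ from time $1+n(D+2)\le\theta_1$ on. By (3) and (5),
$$C(y_i)=Y_i\qquad\text{for }\theta_1\le t\le t^*.\tag{6}$$

*The change of sides.* By (∗), $t^*\ge\min(t_0,\theta_{\mu+1})$. So Lemma 2(3), Lemma 2(4) and (6) give $\theta_\mu<t_0\le\theta_\mu+3$. In particular $t_0+D\le\theta_{\mu+1}$. At time $t_0$ we have $C(h_\mu)=Y_{\mu+1}<\Lambda$, so bit $\mu$ stays closed.

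Suppose that $t_1>t_0+D$. Applying (2) along the route from $p_0^{\bar\pi}$ to $h_\mu$ gives $C(p_0^{\bar\pi})\le L(\alpha+1)<\Lambda$ at time $t_0+D$, a contradiction. Hence $t^*=t_1$.

Since $s_{\bar\pi}$ has an edge to a gate, it costs at most $\Lambda$ from time 1 on. So all members of $R_{\bar\pi}$ point to their wires from time 2 on, and $p_0^{\bar\pi}$ points to $r_{\bar\pi}$ from time 3 on. As $t_1>3$, statement (∗) shows that side $\bar\pi$ costs exactly $L(\alpha+1)$ at time $t_1$.

At that time, side $\pi$, the lane and the nodes $h$ of open cycles cost at least $L(\alpha)$. For $i<\mu$ we have $C(h_i)=Y_{i+1}=Y_1>L(\alpha+1)$. For closed bits $i\ge\mu$ we have $C(h_i)\le Y_{\mu+1}<L(\alpha+1)$. Hence these last bits stay closed, while all other timed cycles and the nodes $a,b_1,\dots,b_K$ move to side $\bar\pi$. No $x_{i,j}$ moves to side $\pi$.

The gates remain open, so no node of the counter becomes safe. The remaining conditions follow by monotonicity. □

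## 5. Lower Bound for Every Relevance Order

A counter needs its heavy nodes to be in a specific order. We now let the game establish this order by itself.

We view a sorting network as an acyclic arrangement of *lines*. Each comparator consumes two lines and produces two new ones, which carry the smaller and the larger of its inputs.

**Theorem 4.** [1] *For every $N\ge2$ there is a sorting network with $N$ inputs, depth $\mathcal O(\log N)$ and $\mathcal O(N\log N)$ comparators.*

Let $N\ge2$ be even, $k\ge1$ and $n=kN/2$. The game $\mathcal G_{N,k}$ consists of the following parts. All nodes whose priority is not mentioned are light and have priority 0.

**Heavy nodes.** There are four groups of $N$ nodes of priority 1, and one group of $N$ nodes for each of the priorities $3,5,\dots,2k-1$. Each heavy node $o$ belongs to player 0. Its successors are its loop and a node $\hat o$ of player 1. Each group $A$ of priority 1 has a *selector* $z_A$, a node of player 0 with edges to all of $A$.

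**Copies.** There is one *copy* for each of the 24 ways of naming the four groups of priority 1 as $Q,R_0,R_1,S$. The *pool* of the copy consists of $S$ and the groups of higher priority, so it has $2n$ nodes.

A copy has its own instances of the light nodes named in Figure 1, except that $y_{n+1}=z_Q$ and $p_0^\pi=z_{R_\pi}$. Its gates and wires are described below.

**Control nodes.** Each copy has a sorting network for each of the $k$ groups of its pool. Given a relevance order, every line carries a heavy node. The $2n$ output lines carry the pool in increasing order, and we name them after $v_1,w_1,\dots,v_n,w_n$.

Every line is also a node of the game. An input line is the heavy node itself. The two outputs of a comparator have edges to both of its inputs. The smaller output belongs to player 0 and the larger one to player 1.

Lines and selectors are the *control nodes*. We say that $z_A$ carries $\min A$.

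**Gates.** Each gate has a label $\langle\lambda,\lambda'\rangle$ consisting of two control nodes. It is *true* if $\lambda$ carries a less relevant node than $\lambda'$, and *false* otherwise. Each copy has three *role gates*
$$\langle z_Q,z_{R_0}\rangle,\qquad\langle z_{R_0},z_{R_1}\rangle,\qquad\langle z_{R_1},z_S\rangle .$$
It also has the gates $\langle\lambda,\lambda'\rangle$ and $\langle\lambda',\lambda\rangle$ for each comparator with inputs $\lambda,\lambda'$.

**Wires.** Each line $\lambda$ of a copy has two nodes $\mathrm{in}(\lambda)$ and $\mathrm{out}(\lambda)$ of player 1. For each input $\lambda$ and each output $\eta$ of a comparator, add paths
$$\mathrm{in}(\eta)\to\bullet\to\mathrm{in}(\lambda),\qquad\mathrm{out}(\lambda)\to\bullet\to\mathrm{out}(\eta).$$
The middle nodes are new nodes of player 0, called *links*. Both have an edge to that gate of the comparator which is true iff $\lambda$ and $\eta$ carry the same node.

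If $\eta$ is the output line named $w_i$, add the edges $y_i\to\mathrm{in}(\eta)$ and $\mathrm{out}(\eta)\to y_{i+1}$. If it is named $v_i$, add $\mathrm{out}(\eta)\to h_i$, and an edge to $\mathrm{in}(\eta)$ from $s_1$ if $i=1$ and from $s_0$ otherwise.

If $\lambda$ is the input line of a pool node $o$, add the edge $\mathrm{in}(\lambda)\to o$. Also add a new node of player 0, the *port* of $o$, with an edge to $\mathrm{out}(\lambda)$. The port of a node in $R_\pi$ is $s_\pi$, and the port of a node in $Q$ is $s_0$. All ports have edges to the three role gates of their copy. Each node $\hat o$ has edges to the ports of $o$ in all copies.

We choose $D=\mathcal O(\log N)$ large enough for the routes through these networks.

**Timer.** Each control node $\lambda$ has a companion $\tilde\lambda$ of player 0. Let $Z$ be the number of nodes introduced so far, and let $T=2Z+10$.

Add nodes $f_0,\dots,f_{2T}$ of player 1, where $f_0$ has edges to all heavy nodes and $f_j$ has an edge to $f_{j-1}$. Add nodes $\tau_1,\dots,\tau_T$ of player 0, where $\tau_j$ has the successors $\tau_{j-1}$ and $f_{2j}$. The node $\tau_0$ has priority 1, and its only edge leads into a separate cycle of two light nodes. We count $\tau_0$ as neither heavy nor light. It is always safe and lies on no cycle, so it does not affect Section 4.

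The successors of $\tilde\lambda$ are $\lambda$, $\tau_{T-1}$ and $f_{2T}$. Finally, we add the following edges for player 1:

- to $\tau_T$ from all nodes $\hat o$, and from $b_0$, $c_1$, $c_2$, all $h_i$ and all $g^1$ in every copy;
- from $g^0$ to $\tilde\lambda$ and from $h$ to $\tilde\lambda'$ in every gate $\langle\lambda,\lambda'\rangle$.

Since $K=\mathcal O(nD)$, the game has size $\mathcal O(kN\log N)$. It has $k+1$ priorities.

Call an initial strategy *slow* if it sends $\tau_j$ to $f_{2j}$ for some $j\le T/2$. The standard initial strategy is slow under every relevance order, because $f_2$ is even and $\tau_0$ is odd. Only a fraction $2^{-T/2}\le2^{-n}$ of all strategies are not slow.

**Lemma 5.** *For every relevance order, $\mathcal G_{N,k}$ contains an $n$-bit counter such that the run from any slow strategy reaches a $0$-start.*

*Proof.* In exactly one copy all three role gates are true. Call it *active*. Take this copy together with all heavy nodes, their loops and the nodes $\hat o$. Omit the false gates, the links attached to them, the comparator outputs, $z_S$ and the companions.

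The remaining links connect each pool node, in both directions, with the output line that carries it. So we obtain a counter. All edges that leave it start at nodes of player 1.

*The timer.* Call the cycle node of an unsafe node its *level*. The worst level is the most relevant heavy node $o^*$. As long as the pointers from $\tau_T$ lead to $f_0$, player 1 can enforce a cycle through $o^*$, and so $\Xi(f_0)=(o^*,\emptyset,1)$.

Let $j_0$ be least such that $\tau_{j_0}$ initially points to $f_{2j_0}$. An unsafe $\tau_j$ satisfies $\Xi(\tau_j)\preceq\Xi(f_0)+(2j+1)$, by induction on $j$, so it is worse than $f_{2j+2}$. Hence at time $t\ge1$ the node $\tau_j$ is safe if $j<j_0+t$, and it points to $f_{2j}$ otherwise. The node $\tau_T$ and all companions move to the safe node $\tau_{T-1}$ at time
$$t_s=T-j_0+1\ge Z+6 .$$
They do not point to it at times $1,\dots,t_s-1$. The run does not stop before $t_s$. We show that $t_s$ is a $0$-start.

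*The heavy nodes.* Before $t_s$, all nodes $\hat o$ have level $o^*$. Let $o\ne o^*$. If $o$ points to its loop, then the loop has level $o$. If $o$ points to $\hat o$, then the loop has valuation $\Xi(\hat o)+2$. In both cases the loop is better than $\hat o$. So $o$ points to its loop at times $1,\dots,t_s$. In particular, every heavy node $o$ has valuation $(o,\emptyset,0)$ at times $1,\dots,t_s-1$.

*The lane.* The light control nodes, the companions, the sides and the lanes of all copies form an acyclic graph. Apart from the unused edges to $\tau_{T-1}$, the edges leaving this graph lead to nodes whose valuations are constant at times $1,\dots,t_s-1$. By induction along the graph, its valuations are constant at times $Z+1,\dots,t_s-1$, and its player 0 nodes then point to best successors, disregarding $\tau_{T-1}$.

During this period, a control node and its companion have the level of the node that is carried. In the active copy, side 0 is therefore better than side 1. Since $b_0$ has level $o^*$, induction on $j$ shows that $p^0_{4j}$ is the unique best successor of $b_j$. This gives (S1) and (S3) at time $t_s$.

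*Bits and true gates.* Consider the active copy at time $t_s-1$. All nodes $g^1$, $c_j$ and $h_i$ have level $o^*$. So every $e_i$ moves to $g^0$, which has level $r_0$.

In a true gate $\langle\lambda,\lambda'\rangle$, the level of $h$ is no better than that of $\lambda'$. The level of $g^0$ is the worse of $r_0$ and the level of $\lambda$. So $g^0$ is the unique best successor of $e$ if $\lambda'$ carries a node more relevant than $r_0$. The only other true gate is $\langle z_Q,z_{R_0}\rangle$. There we have $\Xi(g^0)=\Xi(z_{R_0})+3$ and $\Xi(h)\preceq\Xi(z_{R_0})+2$, with the same conclusion. This gives (S2).

*False gates.* Let $\langle\lambda,\lambda'\rangle$ be a false gate of any copy. At times $Z+1,\dots,t_s-1$, the successors of $e$ other than $h$ have constant valuations, and their levels are worse than that of $\lambda'$.

If the gate is closed, then $h$ has the level of $\lambda'$, so it stays closed. If it is open at time $Z+2$, then $e$ points to a best successor other than $h$. In that case $h$ points to $e$ and is better still, so the gate closes.

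All false gates are therefore closed at time $t_s$. They are then safe, because the companions are safe. One step later, the links attached to them and all ports of inactive copies are safe as well. All other side edges lead to $\tau_T$ or to companions. This gives (S4). □

Lemma 5 and $2^n-1$ applications of Lemma 3 yield the following.

**Theorem 6.** *Under every relevance order, the locally optimizing policy needs at least $2^{kN/2}$ iterations on $\mathcal G_{N,k}$ from every slow strategy, and in particular from the standard one.*

**Theorem 7.** *For all sufficiently large $m$ and all $2\le d\le m$, there is a game with at most $m$ edges and at most $d$ priorities on which the locally optimizing policy, started from $\iota_G$, needs $2^{\Omega(m/\log(2m/d))}$ iterations under every relevance order. The implied constant is absolute.*

*Proof.* Let $\gamma kN\log N$ bound the size of $\mathcal G_{N,k}$. If $m/d\ge2\gamma$, take $k=d-1$ and the largest even $N$ with $\gamma N\log N\le m/d$. Then $kN=\Omega(m/\log(2m/d))$. Otherwise take $N=2$ and $k=\lfloor m/(2\gamma)\rfloor<d$. □

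**Theorem 8.** *For every $n\ge1$ there is a game of size $\mathcal O(n)$ in which all nodes have priority 1, together with a relevance order under which the locally optimizing policy needs at least $2^n$ iterations from $\iota_G$.*

*Proof.* Take $\mathcal G_{2,n}$ with any relevance order. Keep the order and change all priorities to 1. The proofs above never use the parity of the light nodes. The standard initial strategy is still slow, because $f_2<\tau_0$. □

## 6. Matching Upper Bound

Now let $G$ be any game with at most $m$ edges and at most $d\le m$ priorities, and let the policy and the initial strategy be arbitrary. We show that a long run contains a pair of strategies that reveals much of the relevance order. A pair of strategies holds only $m$ bits, so this is unlikely for a random order.

### 6.1. Records

A *phase* is a maximal interval of time in which no node changes its cycle node. By monotonicity there are at most $m^2$ phases.

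A *record* of a path to the cycle node $\kappa$ is a node on it that is more relevant than $\kappa$ and than all nodes before it. Let $P_t(v)$ be the path of $v$ at time $t$ with its first node removed. Let $R_t(v)$ be the set of records of the whole path, and $X_t(v)$ the set of records of $P_t(v)$. Write $\mathrm{rk}(u)$ for the position of $u$ in the relevance order, and put $\|M\|=\sum_{u\in M}2^{\mathrm{rk}(u)}$.

**Lemma 9.** *Within a phase, $R_t(v)\preceq R_{t+1}(v)$ and $X_t(v)\preceq X_{t+1}(v)$.*

*Proof.* Let $\kappa$ be the cycle node of $v$. Give each $u>\kappa$ the weight $\omega(u)=(-1)^{\Omega(u)}2^{\mathrm{rk}(u)}$, and all other nodes the weight 0. Let $\phi(u)$ be the weight of the path of $u$ at time $t$.

Let $(u,u')$ be an edge on the path of $v$ at time $t+1$. Both ends have cycle node $\kappa$ throughout the phase. At time $t$, the node $u'$ is at least as good as the node to which $u$ points, whichever player owns $u$. So $\phi(u)\le\omega(u)+\phi(u')$. Consequently, if $r$ lies on both paths of $v$, the new part before $r$ weighs at least $\phi(v)-\phi(r)$, which is the weight of the old part.

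Suppose that the two sets of records differ, and let $z$ be the most relevant node of their symmetric difference. Let $r$ be the least relevant common record above $z$, or $\kappa$ if there is none. Then $z$ is the most relevant node in one of the two parts before $r$, and the other part contains only less relevant nodes. So $z$ is odd if it is an old record and even if it is a new one. The argument is unchanged if $v$ is removed from both paths. □

**Lemma 10.** *If each $X_t(v)$ takes at most $F$ values in each phase, then the run has $\mathcal O(m^5F)$ iterations.*

*Proof.* The least relevant member of $X_t(v)$ is the first node of $P_t(v)$ that is more relevant than the cycle node. So the sets $X_t(v)$ together determine the second components of all valuations. They change at most $mF$ times per phase. In between, only lengths change. They do so monotonically, hence at most $m^2$ times in a row. □

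### 6.2. Sorted Patterns

Put $\rho=m/d$. We may assume that $\rho$ exceeds a large constant, since otherwise the trivial bound $2^m$ suffices. Let
$$\beta=\lceil\sqrt\rho\,\rceil,\qquad S=\lceil12m/\log\rho\rceil .$$

Consider a pair of strategies, two nodes $v$ and $\kappa$, and a set $U$ of $S$ nodes, such that the plays from $v$ and from all of $U$ reach $\kappa$. For these nodes $u$, let $P(u)$ be the play from $u$ up to $\kappa$, without $u$. The *depth* of $u$ is $|P(u)\cap P(v)|$.

List $U$ by increasing depth, breaking ties by a fixed numbering of $V$. Cut the list into consecutive pieces of at most $\beta$ nodes. We call these data a *pattern*. Patterns do not depend on the relevance order. A pattern is *sorted* if all nodes of each piece are more relevant than all nodes of the next.

**Lemma 11.** *A uniformly random relevance order has a sorted pattern with probability at most $2^{-m}$.*

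*Proof.* There are at most $2^m\cdot m^2\cdot2^m\cdot2^S$ patterns. If $U$ has $S_p$ nodes of priority $p$, its order is uniform among $\prod_pS_p!\ge S!/d^S$ possibilities. At most $\beta^S$ of them sort a given pattern. For large $\rho$, the probability is therefore at most
$$m^24^m(2\mathrm e\beta d/S)^S\le m^24^m\rho^{-S/3}\le m^22^{-2m}\le2^{-m}.\qquad\square$$

### 6.3. Encoding the Records

Fix a run, a phase and a node $v$ with cycle node $\kappa\ne v$, and write $X_t=X_t(v)$.

Cut the nodes of each priority into *blocks* of at most $\beta$ nodes that are consecutive in the relevance order. This takes $H\le m/\beta+d\le2m/\sqrt\rho$ blocks. For a set $M$ and a block $B$, let $M^{>B}$ be the part of $M$ above $B$, and let $M^{\ge B}=M^{>B}\cup(M\cap B)$.

By Lemma 9, the times with a given value of $X_t^{>B}$ form an interval, which we call a *$B$-epoch*. It splits into *$B$-stages*, the intervals on which $X_t^{\ge B}$ is constant.

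When we deal with a block of even priority, **time is read backwards**. For odd blocks, "earlier" and "later" have their usual meaning. Let $B'$ be a block of the same priority as $B$, equal to $B$ or above it. Let $s$ be no later than $t$, and let $W_t$ stand for $R_t(u)$ or $X_t(u)$. Lemma 9 then gives, for both parities,
$$W_s^{>B'}=W_t^{>B'}\quad\Longrightarrow\quad\|W_t^{\ge B}\|\le\|W_s^{\ge B}\|.\tag{7}$$

A node $u$ with cycle node $\kappa$ is *$B$-aligned* at time $s$ if $X_s(u)^{>B}=X_s^{>B}$. It is then aligned for all higher blocks too. By Lemma 9, the times of a $B$-epoch at which $u$ is $B$-aligned form an interval.

A node $u\in B$ with $u>\kappa$ is *visible* at time $s$ if it lies on $P_s(v)$ before all nodes above $B$. Visible nodes are $B$-aligned.

Let $t$ be a time with $X_t\cap B\ne\emptyset$, and put $A=X_t^{\ge B}$. The following *search* identifies $A$ within the $B$-epoch of $t$.

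> Go through the times $s$ of the epoch, starting with the earliest. At each time, go through the visible nodes $u$ from the last on the path to the first. If $u$ has not been queried yet and all members of $X_s(u)\cap B$ have been accepted, *query* $u$. The answer is *accept* if $\|R_s(u)\|<\|A\|$, *stop* if $R_s(u)=A$, and *reject* otherwise.

**Lemma 12.** *A node $u$ queried at time $s$ satisfies $\|X_s(u)^{\ge B}\|<\|A\|$. The search stops no later than at time $t$.*

*Proof.* The set $X_s(u)^{\ge B}$ is either $A^{>B}$ or $R_s(u')$, where $u'$ is the next visible node. In the second case $u'$ has been accepted. So the first claim follows from (7).

Suppose that the search finishes time $t$ without stopping. Let $z_1>\dots>z_l$ be the members of $A\cap B$. Since $R_t(z_l)=A$, (7) shows that $z_l$ has not been accepted. Let $i$ be least such that $z_i$ has not been accepted.

Consider the nodes visible at time $t$, from $z_i$ up to but excluding $z_{i-1}$, or up to the last visible node if $i=1$. None of them is more relevant than $z_i$. Let $u$ be the last of them that has not been accepted. All members of $X_t(u)\cap B$ have been accepted by the moment the search reaches $u$ at time $t$. So $u$ has been queried, at some time $s$ no later than $t$.

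By (7) and the first claim,
$$\|X_t(u)^{\ge B}\|\le\|X_s(u)^{\ge B}\|<\|A\|.$$
The two outer sets agree above $z_i$, so the middle one agrees with them there. Also $z_i\notin X_s(u)$, because $z_i$ has not been accepted.

If $u<z_i$, it follows that $\|R_s(u)\|<\|A\|$. If $u=z_i$, it follows that $R_s(u)\subseteq A$. So the answer to $u$ was accept or stop, a contradiction. □

**Theorem 13.** *Let $G$ have at most $m$ edges and at most $d\le m$ priorities. With probability at least $1-2^{-m}$, a uniformly random relevance order has the following property: every improvement policy stops within $2^{\mathcal O(m/\log(2m/d))}$ iterations from every initial strategy.*

*Proof.* By Lemma 11 we may assume that no pattern is sorted. By Lemma 10 it suffices to describe each $X_t$ with $\mathcal O(m/\log\rho)$ bits, given the run, the phase and $v$.

Call a $B$-stage *marked* if some node is $B$-aligned at one of its times but not at a later one. We go through the blocks from the most relevant one downwards, so that the $B$-epoch of $t$ is known when we reach $B$. We give the first applicable type in the following list, along with its data.

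1. $X_t\cap B$ is empty. No data are needed.
2. The $B$-stage of $t$ is marked. We give the number $j_B$ of earlier marked stages in its epoch.
3. No higher block of the same priority has type 3. We give $X_t\cap B$ with $\beta$ bits.
4. Otherwise, we give the answers of the search.

In each case the data determine $X_t^{\ge B}$. The types take $2H$ bits. The data of type 3 take at most $d\beta\le2m/\sqrt\rho$ bits.

Each stage counted by $j_B$ has a node that ceases to be $B$-aligned during it and is not $B$-aligned again in that epoch. These nodes are distinct for distinct stages. They are also distinct for distinct blocks. Indeed, a node counted for $B$ is not $B$-aligned at any time of the $B$-stage of $t$, whereas a node counted for a lower block is $B$-aligned at some time of that stage. Hence $\sum_Bj_B\le m$, and the data of type 2 take at most
$$\Big\lceil\log\binom{m+H}H\Big\rceil=\mathcal O\Big(\frac{m\log\rho}{\sqrt\rho}\Big)$$
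bits. All these amounts are $\mathcal O(m/\log\rho)$. It remains to show that the searches make fewer than $2S$ queries in total.

Number the blocks of types 3 and 4 as $B_1,B_2,\dots$ by decreasing relevance. Let $z_l$ be the least relevant member of $X_t\cap B_l$. Let $u$ be queried at time $s$ in the search for a block $B=B_l$ of type 4.

The block $B'=B_{l-1}$ has the same priority as $B$. The times $s$ and $t$ lie in the same $B'$-stage, which is not marked. As $u$ is $B'$-aligned at time $s$, it is $B'$-aligned at time $t$. This has two consequences.

First, $P_t(u)$ contains $z_j$ for all $j\le l-2$.

Second, (7) and Lemma 12 give
$$\|X_t(u)^{\ge B}\|\le\|X_s(u)^{\ge B}\|<\|X_t^{\ge B}\|=\|R_t(z_l)\| .$$
Prepending a node to a path with record set $M$ never decreases $\|M^{\ge B}\|$, because a new record only displaces less relevant ones. So $P_t(u)$ does not contain $z_l$.

The nodes common to $P_t(u)$ and $P_t(v)$ form a final segment of $P_t(v)$. It follows that, at time $t$, the nodes queried for $B_l$ have smaller depth than those queried for $B_{l'}$ whenever $l'\ge l+2$.

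If there were $2S$ queries, we could choose $S$ queried nodes whose blocks have indices of the same parity. Listed by depth, these nodes appear block by block in decreasing relevance. They would form a sorted pattern, contrary to our assumption. □

## 7. Conclusion

Bounding the number of priorities does very little for the algorithm of Vöge and Jurdziński. One priority suffices for exponentially many iterations. With any fixed number $d\ge2$ of priorities, the best possible tie-breaking saves a factor of $\Theta(\log m)$ in the exponent of the worst case, and random tie-breaking already achieves this. A random initial strategy does not avoid the lower bound, since almost all strategies are slow.

We have not determined the constants in the exponents. Also, the upper bound covers all improvement policies, but the lower bound is proved only for the locally optimizing one. We do not know whether it extends to Schewe's globally optimizing policy [12] when that policy is run with the valuations used here.

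## References

[1] M. Ajtai, J. Komlós and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica* 3, 1983.

[2] H. Björklund, S. Sandberg and S. Vorobyov. A discrete subexponential algorithm for parity games. *STACS*, 2003.

[3] C. S. Calude, S. Jain, B. Khoussainov, W. Li and F. Stephan. Deciding parity games in quasipolynomial time. *STOC*, 2017.

[4] F. Canavoi, E. Grädel and R. Rabinovich. The discrete strategy improvement algorithm for parity games and complexity measures for directed graphs. arXiv:1210.2459, 2012.

[5] C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

[6] T. van Dijk, G. Loho and M. Maat. The worst-case complexity of symmetric strategy improvement. arXiv:2309.02223, 2023.

[7] Y. Disser, O. Friedmann and A. V. Hopp. An exponential lower bound for Zadeh's pivot rule. arXiv:1911.01074, 2019.

[8] J. Fearnley. Exponential lower bounds for policy iteration. *ICALP*, 2010.

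[9] J. Fearnley and R. Savani. The complexity of all-switches strategy improvement. *Logical Methods in Computer Science* 14(4), 2018.

[10] O. Friedmann. A super-polynomial lower bound for the parity game strategy improvement algorithm as we know it. arXiv:0901.2731, 2009.

[11] O. Friedmann. An exponential lower bound for the latest deterministic strategy iteration algorithms. *Logical Methods in Computer Science* 7(3), 2011.

[12] S. Schewe. An optimal strategy improvement algorithm for solving parity and payoff games. *CSL*, 2008.

[13] J. Vöge and M. Jurdziński. A discrete strategy improvement algorithm for solving parity games. *CAV*, 2000.

[14] H. Zhong and Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: The price of algorithmic anarchy. arXiv:2609.40147, 2026.

## A. Appendix

We show that the condition $d\ge2$ in Theorem 7 is necessary.

**Proposition 14.** *Every game with a single priority has a relevance order under which every improvement policy, started from $\iota_G$, stops after polynomially many iterations.*

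*Proof.* Let $i=0$ if the priority is odd and $i=1$ if it is even, so that player $i$ prefers less relevant cycle nodes. Call a set *stable* if each of its player $i$ nodes has a successor in it and each of its other nodes has all successors in it.

We build the order from below. Given the stable set $U$ of nodes placed so far, the next *layer* is a nonempty set $J\subseteq V\setminus U$ of minimum size such that $U\cup J$ is stable. The first layer has more than one node, as there are no self-cycles.

We list $J$ by decreasing relevance, starting with an arbitrary node. We repeatedly append a node of player $1-i$ that has a listed successor in $J$, or a node of player $i$ all of whose successors in $J$ are listed. This exhausts $J$, because the remainder would otherwise be a smaller layer.

Let *down* be the strategy of player $i$ that selects the least relevant successor. Let *up* be the strategy of player $1-i$ that selects the most relevant successor. One of the two is $\iota_G$.

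Fix a node $u$. Let $J$ be the highest layer with more than one node that is not above the layer of $u$. Let $\kappa=\max J$, and let $U$ be the union of the layers below $J$.

Under *down*, the play from $u$ visits no node above $\max(u,\kappa)$ and eventually stays in $U\cup J$. So its cycle node is at most $\kappa$.

Under *up*, the play never enters $U$, because no single node extends $U$ to a stable set. Moreover, every move within $J$ that does not start at $\kappa$ increases the relevance. So the cycle node is at least $\kappa$.

By monotonicity, the cycle node of $u$ is therefore $\kappa$ throughout the run. The second component of the valuation of $u$ contains no node above $u$. For $i=0$ this holds initially and persists by monotonicity. For $i=1$ it holds because player 1 can use *down*.

Hence $R_t(u)\subseteq\{u\}$ for all $u$ and $t$. Every $X_t(v)$ thus has at most one element, and Lemma 10 applies with $F=m+1$. □
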